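\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Observation}[Theorem]{Observation}

\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\cD{{\mathcal{D}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Non-integrable fundamental solutions]{Non-integrable fundamental solutions of hypoelliptic operators in seven variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 7$ we construct a hypoelliptic operator with constant coefficients on $\R^n$ that has no locally integrable fundamental solution. H\"ormander's examples require $n\ge 14$. We also show that the least dimension in which the $m$-th power of a hypoelliptic operator can have this property is $2m+O(\log m)$.
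\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The local regularity of solutions of a differential equation with constant coefficients is governed by its fundamental solutions. Let $P$ be a non-constant complex polynomial in $n$ variables, and put $D=-i\partial/\partial x$. A {\it fundamental solution} of $P(D)$ is a distribution $E$ on $\R^n$ such that
\[
P(D)E=\delta_0,
\]
where $\delta_0$ is the Dirac measure. The operator, or the polynomial, is called {\it hypoelliptic} if every distribution $v$ is smooth wherever $P(D)v$ is smooth. In this case $E$ is smooth outside the origin, and two fundamental solutions differ by a smooth function. So $P$ determines one isolated singularity. This singularity is integrable for elliptic operators and for the heat operator, and one may ask in which dimensions it is integrable for every hypoelliptic operator.

H\"ormander \cite{H99} studied this problem. He proved that $E$ is locally integrable when $n=2$, and he gave counterexamples for $n\ge 14$. We know of no published counterexample in fewer variables. Curvature of a hypersurface along which $P$ is small makes $E$ large, as it does for the wave operator. Hypoellipticity works against this effect, since it forces $|P|$ to dominate $|\nabla P|$. Each curved direction therefore contributes only a limited amount, and this is why examples in low dimensions are hard to find.

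Our main result is a counterexample in every dimension $n\ge 7$ (Theorem \ref{main}). In seven variables the operator has order $16$, and its fundamental solutions satisfy
\[
\int_{|y|\le 1}|E(y,z)|\,dy\ge c\,|z|^{-3},\qquad y\in\R^4,\ z\in\R^3,
\]
for small $z\ne0$. It follows that $P(D)v=f$ has no bounded solution near the origin for some continuous $f$ (Proposition \ref{bounded}). We do not decide the problem for $n=4,5,6$.

The construction applies also to powers of an operator. It gives a hypoelliptic $P$ such that $P(D)^m$ has no locally integrable fundamental solution as soon as
\[
n\ge 2m+2+\lceil\log_2(6m+2)\rceil .
\]
This is optimal up to the logarithmic term, because no such $P$ exists for $3\le n\le 2m+1$ (Theorem \ref{upper}).

Our polynomials have the form $|\xi|^2-B(\eta)-iA(\eta)$, where $A$ is much smaller than $B$ along the curve $\eta=(s,s^2,s^4,\dots,s^{T})$. Chains of equations $\eta_j=\eta_{j-1}^2$ of this kind are familiar from the extremal examples for the effective Nullstellensatz (see \cite{Ko}). The main point is the choice of $B$. We expand the fractional power $\eta_\ell^{\,2-1/T}$ of the last coordinate around the curve and keep the polynomial part, much as one forms the approximate roots of Abhyankar--Moh \cite{AM}. This has three effects. The gradient of $B$ is small, because $B$ is nearly a function of the largest coordinate alone. The restriction of $B$ to the curve is odd in $s$, which allows $A$ to change sign. Finally, $\sqrt{B}$ is not linear in $\eta_\ell$, which supplies one more curved direction. The last section writes out the polynomials in the first cases.

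\section{Preliminaries}
We use the Fourier transform $\hat f(\zeta)=\int e^{-ix\cdot\zeta}f(x)\,dx$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Hypoelliptic polynomials}
We need the following characterization.

\begin{Theorem}[\cite{H83}, Theorems 11.1.1 and 11.1.3]\label{criterion}
For a non-constant polynomial $P$, the following are equivalent. \\
{\rm(i)} $P$ is hypoelliptic. \\
{\rm(ii)} $P(\zeta)\neq0$ for large $\zeta\in\R^n$, and $\partial^\alpha P(\zeta)/P(\zeta)\to0$ as $\zeta\to\infty$ in $\R^n$ for every $\alpha\neq0$. \\
{\rm(iii)} There are $c,C>0$ such that $|\partial^\alpha P(\zeta)|\le C|\zeta|^{-c|\alpha|}|P(\zeta)|$ for all $\alpha$ and all large $\zeta\in\R^n$.
\end{Theorem}

Powers of a hypoelliptic polynomial are hypoelliptic by the definition. The next lemma is used only for Theorem \ref{upper}.

\begin{Lemma}\label{basic}
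Let $P$ be a non-constant hypoelliptic polynomial on $\R^n$. \\
{\rm(i)} $|P(\zeta)|\to\infty$ as $\zeta\to\infty$, and there is $0<\sigma<1$ such that $|\partial^\alpha P|\le C(1+|P|)^{1-\sigma}$ on $\R^n$ for all $\alpha\ne0$. \\
{\rm(ii)} In any real linear coordinates, $P$ has positive degree in $\zeta_n$, and its leading coefficient in $\zeta_n$ is constant. \\
{\rm(iii)} If $n\ge3$, then $V=\{v\in\R^n\mid \partial_vP \text{ is constant}\}$ has dimension at most one.
\end{Lemma}
\begin{proof}
(i) Some derivative of $P$ is a non-zero constant, so $|P|\to\infty$ by Theorem \ref{criterion} (ii). The estimate follows from Theorem \ref{criterion} (iii), since $|P(\zeta)|\le C|\zeta|^{\deg P}$ for large $\zeta$.

(ii) The degree is positive by (i). Write $\zeta=(\zeta',\zeta_n)$, and suppose that the leading coefficient $a(\zeta')$ is not constant. Choose $j<n$ and a real $\zeta'$ with $a(\zeta')\partial_ja(\zeta')\ne0$. Then $\partial_jP/P$ has a non-zero limit as $\zeta_n\to\infty$, which is impossible.

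(iii) The real linear map $V\to\C$, $v\mapsto\partial_vP$, is injective by (i). If $\dim V\ge2$, it is bijective, and so $P$ has a zero on every translate of the plane $V$. This contradicts (i) when $n\ge3$.
\end{proof}

\subsection{Resolvent kernels and oscillatory integrals}
Let $q,m\ge1$ be integers, let $\im k>0$, and put $\kappa=-ik$ and $\nu=q/2-m$. We denote by $G_k$ the inverse Fourier transform of $(|\xi|^2-k^2)^{-m}$ on $\R^q$. In terms of the modified Bessel function $K_\nu$,
\begin{equation}\label{bessel}
G_k(z)=\frac{2^{1-m}}{(2\pi)^{q/2}(m-1)!}\Bigl(\frac{\kappa}{|z|}\Bigr)^{\nu}K_\nu(\kappa|z|)\qquad(z\ne0).
\end{equation}
For $\kappa>0$ this is the formula for the Bessel kernel \cite{AS}, and it extends to $\re\kappa>0$ by analytic continuation. By \cite{W}, \S7.23, we have
\begin{equation}\label{asymptotic}
K_\nu(w)=\Bigl(\frac{\pi}{2w}\Bigr)^{1/2}e^{-w}\bigl(1+O(|w|^{-1})\bigr)
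\end{equation}
as $w\to\infty$, uniformly in $\re w\ge0$. The example in seven variables needs only $q=3$ and $m=1$, where $G_k(z)=e^{ik|z|}/(4\pi|z|)$.

\begin{Lemma}[van der Corput; \cite{St}, Chapter VIII, \S1.2]\label{vdc}
If $\varphi$ is a smooth real function on $[1,2]$ with $|\varphi''|\ge\Lambda>0$, then
\[
\Bigl|\int_1^2e^{-i\varphi(t)}\,dt\Bigr|\le C\Lambda^{-1/2}
\]
with an absolute constant $C$.
\end{Lemma}

\section{Construction of hypoelliptic operators}
In this section, we define a family of polynomials and check that they are hypoelliptic. Fix an integer $\ell\ge2$ and put $T=2^\ell$. On $\R^{\ell+1}$, with coordinates $\eta=(\eta_0,\dots,\eta_\ell)$, we set
\[
s=\eta_0,\qquad u_j=\eta_j-\eta_{j-1}^2\quad(1\le j\le\ell).
\]
The map $\eta\mapsto(s,u)$ is a polynomial automorphism, so $\R[\eta]=\R[s,u]$. The derivations $\partial_j=\partial/\partial\eta_j$ become
\begin{equation}\label{derivations}
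\partial_0=\partial_s-2s\,\partial_{u_1},\qquad
\partial_j=\partial_{u_j}-2\eta_j\partial_{u_{j+1}}\ \ (0<j<\ell),\qquad
\partial_\ell=\partial_{u_\ell}.
\end{equation}
These formulas extend them to derivations of the integral domain $\R[u]((s^{-1}))$ of formal Laurent series in $s^{-1}$.

We give the variables the weights
\[
\wt(s)=1,\qquad \wt(u_j)=\theta_j:=2^{j}\,\frac{T+1}{2T}.
\]
A polynomial or Laurent series has {\it weight at most $w$} if every monomial in $(s,u)$ occurring in it has weight at most $w$.

\begin{Lemma}\label{lowering}
If $f\in\R[u]((s^{-1}))$ has weight at most $w$, then $\partial_jf$ has weight at most $w-1/T$ for $0\le j\le\ell$.
\end{Lemma}
\begin{proof}
Since $\theta_j<2^j$ and $\eta_j=\eta_{j-1}^2+u_j$, induction shows that $\eta_j$ has weight at most $2^j$. Hence, for $0\le j<\ell$, the operator $\eta_j\partial_{u_{j+1}}$ lowers weights by at least $\theta_{j+1}-2^j=2^j/T$. The operators $\partial_s$ and $\partial_{u_j}$ lower weights by at least $1$. Now use (\ref{derivations}).
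\end{proof}

The same recursion shows that $\eta_\ell=s^T(1+g)$, where $g$ is a polynomial without constant term in the quantities $u_j/s^{2^j}$. The binomial series therefore defines an element
\[
S=s^{2T-1}(1+g)^{(2T-1)/T}=\sum_{\beta\in\Z_{\ge0}^{\ell}}a_\beta\,u^\beta s^{2T-1-\langle\beta\rangle}
\]
of $\R[u]((s^{-1}))$, where $\langle\beta\rangle=\sum_j2^j\beta_j$ and $a_0=1$. It satisfies $S^T=\eta_\ell^{2T-1}$.

\begin{Definition}\label{def}
We define real polynomials $A$ and $B$ on $\R^{\ell+1}$ by
\[
A=s^{T+1}+\sum_{j=1}^{\ell}u_j^{\,2^{\ell+1-j}},\qquad
B=\sum_{\langle\beta\rangle\le 2T-1}a_\beta\,u^\beta s^{2T-1-\langle\beta\rangle}.
\]
For an integer $q\ge1$, we set
\[
P_{\ell,q}(\eta,\xi)=|\xi|^2-B(\eta)-iA(\eta),\qquad(\eta,\xi)\in\R^{\ell+1}\times\R^q.
\]
\end{Definition}

Every monomial of $A$ has weight $T+1$. Although $B$ contains a monomial of weight $2T-1$, its derivatives have smaller weight than $A$.

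\begin{Lemma}\label{key}
{\rm(i)} Every monomial of $B-s^{2T-1}$ has weight less than $2T-1$. \\
{\rm(ii)} For $0\le j\le\ell$, the polynomial $\partial_jB$ has weight at most $T$.
\end{Lemma}
\begin{proof}
The monomial $u^\beta s^{2T-1-\langle\beta\rangle}$ has weight
\[
2T-1-\frac{T-1}{2T}\langle\beta\rangle .
\]
This gives (i). It also shows that $S-B$ has weight at most $T$, since its terms have $\langle\beta\rangle\ge2T$. By Lemma \ref{lowering}, $\partial_j(S-B)$ has weight at most $T$ as well.

Differentiating $S^T=\eta_\ell^{2T-1}$, we obtain $\partial_jS=0$ for $j<\ell$, and
\[
\partial_\ell S=\frac{2T-1}{T}\,\frac{S}{\eta_\ell}=\frac{2T-1}{T}\,s^{T-1}(1+g)^{(T-1)/T}.
\]
The monomials of $g$ have negative weight, so $\partial_\ell S$ has weight at most $T-1$. Now (ii) follows from $\partial_jB=\partial_jS-\partial_j(S-B)$.
\end{proof}

\begin{Theorem}[Hypoellipticity]\label{hypo}
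The polynomial $P=P_{\ell,q}$ is hypoelliptic for all $\ell\ge2$ and $q\ge1$.
\end{Theorem}
\begin{proof}
Put
\[
\rho(\eta)=\max\{|s|,|u_1|^{1/\theta_1},\dots,|u_\ell|^{1/\theta_\ell}\}.
\]
Then $\rho\to\infty$ as $\eta\to\infty$, and a polynomial of weight at most $w\ge0$ is bounded by $C(1+\rho)^w$. We claim that
\begin{equation}\label{lowerP}
|P(\eta,\xi)|\ge c\,\rho^{T+1}\qquad\text{for large $\rho$ and all $\xi\in\R^q$}.
\end{equation}

Suppose first that $s\ge-\rho/2$. The exponents of the $u_j$ in $A$ are even. If $|s|=\rho$, then $s=\rho$ and $A\ge\rho^{T+1}$. Otherwise one of the terms $u_j^{2^{\ell+1-j}}$ equals $\rho^{T+1}$, and $A\ge(1-2^{-T-1})\rho^{T+1}$. In both cases (\ref{lowerP}) follows from $|P|\ge|A|$.

Suppose next that $s<-\rho/2$. Since $2T-1$ is odd, Lemma \ref{key} (i) gives $-B\ge c\rho^{2T-1}$ for large $\rho$. Then $\re P\ge-B\ge c\rho^{T+1}$, and the claim is proved.

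We also have
\[
|\xi|^2=\re P+B\le|P|+C(1+\rho)^{2T-1}.
\]
Together with (\ref{lowerP}), this shows that $|P|\to\infty$ as $(\eta,\xi)\to\infty$, and that outside a compact set
\begin{equation}\label{sizes}
1+\rho\le C|P|^{1/(T+1)},\qquad |\xi|\le C|P|^{(2T-1)/(2T+2)}.
\end{equation}
A derivative of $P$ that involves $\xi$ is either $2\xi_j$ or a constant. By Lemmas \ref{lowering} and \ref{key} (ii), a derivative of positive order in $\eta$ alone is bounded by $C(1+\rho)^{T+1-1/T}$. All of these are $o(|P|)$ by (\ref{sizes}), so Theorem \ref{criterion} applies.
\end{proof}

\begin{Observation}\label{curve}
All the $u_j$ vanish on the curve $\gamma(s)=(s,s^2,s^4,\dots,s^T)$. Hence
\[
P_{\ell,q}(\gamma(s),\xi)=|\xi|^2-k(s)^2,\qquad k(s)^2=s^{2T-1}+is^{T+1}.
\]
For $s>0$ we take the root with $\im k(s)>0$. As $s\to+\infty$,
\begin{equation}\label{k}
k(s)=s^{T-1/2}(1+is^{2-T})^{1/2}=s^{T-1/2}+\frac i2s^{3/2}+O(s^{7/2-T}).
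\end{equation}
\end{Observation}

\section{Local integrability of fundamental solutions}
We now estimate the fundamental solutions of $P_{\ell,q}(D)^m$ from below. We write $x=(y,z)\in\R^{\ell+1}\times\R^q$ for the variables dual to $(\eta,\xi)$. For fixed $z$, the Fourier transform in $y$ oscillates along $\gamma$ with a non-linear phase. Van der Corput's lemma turns this into a lower bound for the $L^1$ norm, as in the classical lower bound for the norm of $e^{iN\varphi}$ in the Wiener algebra (see \cite{Ka}).

\begin{Theorem}[Lower bound]\label{lower}
Let $\ell\ge3$, $T=2^\ell$ and $q,m\ge1$. If $E$ is a fundamental solution of $P_{\ell,q}(D)^m$, then
\[
\int_{|y|\le1}|E(y,z)|\,dy\ge c\,|z|^{-(T+1)(q-2m)/3}
\]
for all sufficiently small $z\neq0$.
\end{Theorem}
\begin{proof}
Write $P=P_{\ell,q}$. Choose a smooth function $\chi$, supported in the unit ball, with $0\le\chi\le1$ and $\chi=1$ near the origin. By Theorem \ref{hypo}, $E$ is smooth outside the origin. Thus $P(D)^m(\chi E)=\delta_0+\psi$ with $\psi\in C_c^\infty$.

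For $s\ge1$, let $F_s$ be the Fourier transform of $\chi E$ in $y$, evaluated at $\eta=\gamma(s)$. It is a compactly supported distribution on $\R^q$, and for $z\ne0$ it is the smooth function
\begin{equation}\label{partial}
F_s(z)=\int e^{-iy\cdot\gamma(s)}(\chi E)(y,z)\,dy .
\end{equation}
By Observation \ref{curve},
\[
\widehat{F_s}(\xi)=\frac{1+\hat\psi(\gamma(s),\xi)}{(|\xi|^2-k(s)^2)^m}.
\]
The denominator has modulus at least $1$, and $\hat\psi$ is rapidly decreasing. Hence, for every $N$,
\begin{equation}\label{FG}
F_s(z)=G_{k(s)}(z)+O(s^{-N})\qquad\text{uniformly in $z\ne0$}.
\end{equation}

Given a small $z\ne0$, define $R$ by $|z|=R^{-3/2}$. We take $s=Rt^{1/T}$ with $1\le t\le2$, and put $b=1-1/(2T)$. In what follows, $o(1)$ refers to $R\to\infty$ and is uniform in $t$ and in the direction of $z$. By (\ref{k}),
\[
k(s)|z|=R^{T-2}t^{b}+\frac i2\,t^{3/(2T)}+o(1),\qquad
\frac{k(s)}{|z|}=R^{T+1}t^b(1+o(1)).
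\]
Put $\nu=q/2-m$. Then (\ref{bessel}), (\ref{asymptotic}) and (\ref{FG}) give
\begin{equation}\label{mainterm}
F_s(z)=c_0\,R^{(T+1)\nu-(T-2)/2}\,e^{iR^{T-2}t^b}\bigl(a(t)+o(1)\bigr),
\end{equation}
where $c_0$ is a non-zero complex constant and
\[
a(t)=t^{b(\nu-1/2)}\exp\bigl(-\tfrac12t^{3/(2T)}\bigr)>0 .
\]
Multiply (\ref{mainterm}) by $e^{-iR^{T-2}t^b}$ and integrate over $1\le t\le2$. Using (\ref{partial}), we obtain for large $R$
\begin{equation}\label{pairing}
\Bigl|\int(\chi E)(y,z)\Bigl(\int_1^2e^{-i\varphi_y(t)}\,dt\Bigr)dy\Bigr|\ge c\,R^{(T+1)\nu-(T-2)/2},
\end{equation}
where
\[
\varphi_y(t)=R^{T-2}t^b+y_\ell R^Tt+\sum_{j=0}^{\ell-1}y_jR^{2^j}t^{2^j/T}.
\]

The term containing $y_\ell$ is linear in $t$. For $|y|\le1$, the second derivative of the last sum is $O(R^{T/2})$. Since $T\ge8$, we have $T/2<T-2$. As $0<b<1$, it follows that $|\varphi_y''|\ge cR^{T-2}$ on $[1,2]$ for all $|y|\le1$ and all large $R$. By Lemma \ref{vdc}, the inner integral in (\ref{pairing}) is $O(R^{-(T-2)/2})$ on the support of $\chi$. Therefore
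\[
\int_{|y|\le1}|E(y,z)|\,dy\ge c\,R^{(T+1)\nu}=c\,|z|^{-(T+1)(q-2m)/3}. \qedhere
\]
\end{proof}

\begin{Theorem}[Non-integrability]\label{main}
Let $m\ge1$ and $n\ge2m+2+\lceil\log_2(6m+2)\rceil$. There is a hypoelliptic polynomial $P$ in $n$ variables such that every fundamental solution $E$ of $P(D)^m$ satisfies
\[
\int_{0<|x|<\varepsilon}|E(x)|\,dx=\infty\qquad\text{for all $\varepsilon>0$}.
\]
In particular, for every $n\ge7$ there is a hypoelliptic operator on $\R^n$ none of whose fundamental solutions is a locally integrable function, or even a measure.
\end{Theorem}
\begin{proof}
Take $\ell=\lceil\log_2(6m+2)\rceil\ge3$, $q=n-\ell-1\ge2m+1$ and $P=P_{\ell,q}$. This polynomial is hypoelliptic by Theorem \ref{hypo}. Since $T\ge6m+2$,
\[
(T+1)(q-2m)-3q=(T-2)(q-2m)-6m\ge0 .
\]
So Theorem \ref{lower} gives $\int_{|y|\le1}|E(y,z)|\,dy\ge c|z|^{-q}$ for small $z\ne0$. The right-hand side is not integrable near $0\in\R^q$. As $E$ is smooth outside the origin, $|E|$ has infinite integral over every punctured neighborhood of the origin. For $m=1$, the condition on $n$ reads $n\ge7$.
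\end{proof}

\begin{Proposition}\label{bounded}
Let $n\ge7$, and let $P$ be as in Theorem \ref{main} with $m=1$. There is a continuous function $f$ such that $P(D)v=f$ has no bounded solution in any neighborhood of the origin.
\end{Proposition}
\begin{proof}
Let $X$ be the Banach space of continuous functions on $\R^n$ supported in the closed unit ball, and fix a fundamental solution $E$. The sets
\[
X_j=\{f\in X\mid \|E*f\|_{L^\infty(|x|<1/j)}\le j\}\qquad(j\ge1)
\]
are closed, convex and symmetric. If they covered $X$, then one of them would be a neighborhood of $0$ by Baire's theorem. We would get $|(E*f)(0)|\le C\sup|f|$ for smooth $f\in X$, and $E$ would be a measure near the origin. This contradicts Theorem \ref{main}. Hence some $f\in X$ lies in no $X_j$. Every local solution of $P(D)v=f$ differs from $E*f$ by a smooth function, so it is not bounded near the origin.
\end{proof}

We next show that the bound on $n$ in Theorem \ref{main} is optimal up to its logarithmic term. The reason is that triangular coordinates like $(s,u)$ exist for every hypoelliptic polynomial.

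\begin{Lemma}\label{triangular}
Let $P$ be a non-constant hypoelliptic polynomial in $n\ge3$ variables, and let $\cD$ be the real span of the real and imaginary parts of $\partial^\alpha P$, $\alpha\ne0$. After a real linear change of coordinates, $\cD$ contains polynomials
\[
w_j=\zeta_j+p_j(\zeta_1,\dots,\zeta_{j-1})\qquad(1\le j\le n-1).
\]
\end{Lemma}
\begin{proof}
Suppose that $w_1,\dots,w_{j-1}$ have been found, where $j\le n-1$, and put $\mathcal R=\R[\zeta_1,\dots,\zeta_{j-1}]$. If $\cD\subset\mathcal R$, then $\partial_r\partial_iP=0$ for all $r\ge j$ and all $i$. Then $\partial_{n-1}P$ and $\partial_nP$ are constant, contrary to Lemma \ref{basic} (iii).

So we can choose $w_j\in\cD\setminus\mathcal R$ of least degree. Since $\cD$ is stable under differentiation, every $\partial_iw_j$ lies in $\mathcal R$. Hence $\partial_i\partial_rw_j=0$ for $r\ge j$ and all $i$, so that $\partial_rw_j$ is constant for $r\ge j$. Thus $w_j$ is the sum of an element of $\mathcal R$ and a non-zero linear form in $\zeta_j,\dots,\zeta_n$. We take this form as the new $j$-th coordinate.
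\end{proof}

\begin{Theorem}[Integrability for high powers]\label{upper}
Let $P$ be a non-constant hypoelliptic polynomial in $n$ variables, where $3\le n\le2m+1$. Then every fundamental solution of $P(D)^m$ is locally integrable.
\end{Theorem}
\begin{proof}
Use the coordinates of Lemma \ref{triangular}, write $\zeta=(\zeta',\zeta_n)$, and put
\[
\mu(\zeta')=1+\min_{\zeta_n\in\R}|P(\zeta',\zeta_n)|.
\]
The map $\zeta'\mapsto w=(w_1,\dots,w_{n-1})$ is a volume-preserving automorphism of $\R^{n-1}$. Since $w$ does not depend on $\zeta_n$, Lemma \ref{basic} (i) gives $1+|w|\le C\mu^{1-\sigma}$. Fix $0<\varepsilon<\sigma$. As $2m\ge n-1$,
\begin{equation}\label{mu}
\int\mu^{-2m(1-\varepsilon)}\,d\zeta'\le C\int(1+|w|)^{-2m(1-\varepsilon)/(1-\sigma)}\,dw<\infty .
\end{equation}

Choose $\phi\in C_c^\infty(\R^n)$ equal to $1$ near $\{|P|\le1\}$, and put $h=(1-\phi)P^{-m}$. The inverse Fourier transform $H$ of $h$ differs from any fundamental solution of $P(D)^m$ by a smooth function. So it suffices to show that $H$ is integrable near the origin.

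Let $\tilde h(\zeta',x_n)$ be the inverse Fourier transform of $h$ in $\zeta_n$. By Lemma \ref{basic} (ii), the set $\{\zeta_n\mid|P(\zeta',\zeta_n)|\le\lambda\}$ has length at most $C\lambda$ for $\lambda\ge1$, uniformly in $\zeta'$. Since $|h|\le C(1+|P|)^{-1}$, Plancherel's theorem gives
\begin{equation}\label{L2}
\int|\tilde h(\zeta',x_n)|^2\,dx_n\le C .
\end{equation}
For large $\zeta'$, the real and imaginary parts of $h$ are rational functions of $\zeta_n$ of bounded degree. Their total variation is therefore at most $C\sup_{\zeta_n}|h|\le C\mu^{-m}$. For bounded $\zeta'$, both $\mu$ and the total variation are bounded. Hence in all cases
\begin{equation}\label{variation}
|x_n\tilde h(\zeta',x_n)|\le C\mu(\zeta')^{-m}.
\end{equation}
Using (\ref{L2}) for $|x_n|\le\mu^{-2m}$ and (\ref{variation}) for $|x_n|>\mu^{-2m}$, we get
\[
\int_{-1}^1|x_n|^{1-\varepsilon}|\tilde h(\zeta',x_n)|^2\,dx_n\le C\mu(\zeta')^{-2m(1-\varepsilon)}.
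\]
The right-hand side is integrable in $\zeta'$ by (\ref{mu}). Since $|x_n|^{\varepsilon-1}$ is integrable on $[-1,1]$, the Cauchy--Schwarz inequality yields
\[
\int_{-1}^1\|\tilde h(\cdot,x_n)\|_{L^2(\R^{n-1})}\,dx_n<\infty .
\]
By Plancherel's theorem in $\zeta'$, the restriction of $H$ to $|x_n|<1$ lies in $L^1((-1,1);L^2(\R^{n-1}))$. In particular, $H$ is integrable near the origin.
\end{proof}

\begin{Remark}
Let $n(m)$ be the least dimension in which the $m$-th power of some hypoelliptic operator has no locally integrable fundamental solution. The case $n=1$ is elementary and the case $n=2$ is covered by \cite{H99}. Thus Theorems \ref{main} and \ref{upper} give
\[
2m+2\le n(m)\le 2m+2+\lceil\log_2(6m+2)\rceil .
\]
We have not determined $n(m)$ exactly.
\end{Remark}

\section{Examples}
\begin{Example}
The cancellation in Lemma \ref{key} can be checked by hand for $\ell=2$. Here $T=4$, the weights of $(s,u_1,u_2)$ are $(1,\frac54,\frac52)$, and
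\[
B=s^7+\frac72s^5u_1+\frac{35}{8}s^3u_1^2+\frac{35}{16}su_1^3+\frac74s^3u_2+\frac{21}{8}su_1u_2 .
\]
From (\ref{derivations}) we find
\begin{align*}
\partial_0B&=\frac{35}{16}u_1^3+\frac{21}{8}u_1u_2,\\
\partial_1B&=\frac{21}{16}su_1^2+\frac{21}{8}su_2,\\
\partial_2B&=\frac74s^3+\frac{21}{8}su_1 .
\end{align*}
These have weight at most $\frac{15}4$, $\frac72$ and $3$ respectively.
\end{Example}

\begin{Example}
Let $\ell=3$ and $q=3$, so that $n=7$. With
\[
s=\eta_0,\qquad u_1=\eta_1-\eta_0^2,\qquad u_2=\eta_2-\eta_1^2,\qquad u_3=\eta_3-\eta_2^2,
\]
the polynomial of Theorem \ref{main} is
\[
P_{3,3}=\xi_1^2+\xi_2^2+\xi_3^2-B-i\bigl(s^9+u_1^8+u_2^4+u_3^2\bigr).
\]
Expanding $\eta_3^{15/8}$ successively in $u_3$, $u_2$ and $u_1$ gives
\[
B=\sum\binom{15/8}{c}\binom{15/4-2c}{b}\binom{15/2-4c-2b}{a}\,u_1^au_2^bu_3^c\,s^{15-2a-4b-8c},
\]
where the sum is over the $26$ triples of non-negative integers with $a+2b+4c\le7$. The operator has order $16$. By Theorem \ref{lower}, the integral of $|E|$ over $\varepsilon<|x|<1$ grows at least like $\log(1/\varepsilon)$ as $\varepsilon\to0$.
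\end{Example}

\begin{Example}
(i) For $P_{3,4}$, in eight variables, the lower bound in Theorem \ref{lower} with $m=1$ is $c|z|^{-6}$. So the integral of $|E|$ over $\varepsilon<|x|<1$ grows at least like $\varepsilon^{-2}$. \\
(ii) For $P_{4,5}$, in ten variables, the lower bound with $m=2$ is $c|z|^{-17/3}$, where $z\in\R^5$. So even the square of this operator has no locally integrable fundamental solution.
\end{Example}

\end{document}
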